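\documentclass[11pt]{article}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize,nameinlink]{cleveref}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\hf}{\hat{f}}
\newcommand{\fc}{f^{\#}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Place}{\textsc{Place}}
\newcommand{\SFM}{\textsc{SFM}}

\title{Nearly Linear Submodular Function Minimization \\ with Sublinear Dependence on the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

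\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

We give improved oracle complexities for minimizing submodular functions that have sparse marginal values. Let $f$ be a submodular function on $n$ elements with range $[-1,1]$ which changes value at most $r$ times along any chain of sets. Our main result is a randomized algorithm that finds an $\eps$-additive approximate minimizer of $f$ with high probability using $\Ot(n/\eps^{2/3}+\sqrt{nr}/\eps^{6})$ evaluations. When $r\le \eps^{32/3}n$ this is $\Ot(n/\eps^{2/3})$, which improves on the $\Ot(n/\eps^2)$ bound of Axelrod, Liu, and Sidford (SODA 2020).

Every integer-valued submodular function with range $[-M,M]$ has $r=O(M)$. We therefore minimize all such functions exactly with $\Ot(nM^{2/3}+\sqrt{n}\,M^{13/2})$ evaluations. To our knowledge this is the first pseudopolynomial bound whose leading term is nearly linear in $n$ and sublinear in $M$.
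\end{titlepage}

\section{Introduction}

A real-valued function $f$ on the subsets of an $n$-element universe $V$ is \emph{submodular} if the marginal value $f(S\cup\{j\})-f(S)$ of an element $j\notin S$ can only decrease as $S$ grows. Cut functions of graphs and hypergraphs, coverage functions, and matroid rank functions all have this property. Submodular function minimization (SFM) asks for a set minimizing $f$. We study it in the usual model, where $f$ is given by an \emph{evaluation oracle} and the cost of an algorithm is its number of oracle calls. The algorithms in this paper also run in polynomial time, but we do not optimize their running time.

The best published bounds for exact SFM on arbitrary inputs are nearly quadratic in $n$ \cite{LSW15,Jia22,EN26}. Nearly linear bounds are known in two related regimes. In the \emph{approximate} regime $f$ has range $[-1,1]$ and an additive error $\eps$ is allowed. In the \emph{pseudopolynomial} regime $f$ is integer valued with range $[-M,M]$ and we want an exact minimizer. Axelrod, Liu, and Sidford \cite{ALS20} solve these problems with $\Ot(n/\eps^2)$ and $\Ot(nM^2)$ calls respectively.\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$, $1/\eps$, and $M$. We write w.h.p.\ for probability at least $1-n^{-C}$, where $C$ is any desired constant.} A linear number of calls is necessary even for functions with values in $\{-1,0,1\}$ \cite{Har08}. The remaining question is how much each element must pay for accuracy.

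\paragraph{Chain rank:} Our bounds depend on the following parameter. The \emph{chain rank} of $f$ is the largest number of times that $f$ changes value along a chain $\emptyset=S_0\subset S_1\subset\dots\subset S_n=V$. For a matroid rank function this is the rank of the matroid. For the cut function of a hypergraph with $k$ hyperedges and arbitrary nonnegative weights it is at most $2k$. Chain rank is subadditive, and it is $O(M)$ for every integer-valued submodular function with range $[-M,M]$.

\subsection{Our results}

We show that when the chain rank is somewhat smaller than $n$, each element need only pay $\eps^{-2/3}$.

\begin{theorem}[Approximate submodular function minimization]
\label{thm:main}
Let $f:\{0,1\}^n\to[-1,1]$ be a submodular function of chain rank at most $r$. Given $r\ge1$ and $\eps\in(0,1)$, we can w.h.p.\ compute a set $S$ with $f(S)\le\min_{S'}f(S')+\eps$ using
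\[ \Ot\left(\frac{n}{\eps^{2/3}}+\frac{\sqrt{nr}}{\eps^{6}}\right) \]
calls to an evaluation oracle for $f$.
\end{theorem}

The first term dominates whenever $r\le\eps^{32/3}n$. For integer-valued functions no hypothesis on the chain rank is needed.

\begin{theorem}[Pseudopolynomial submodular function minimization]
\label{thm:integer}
Given an integer-valued submodular function $f:\{0,1\}^n\to[-M,M]$, we can w.h.p.\ compute an exact minimizer of $f$ using $\Ot(nM^{2/3}+\sqrt n\,M^{13/2})$ oracle calls.
\end{theorem}

This is $\Ot(nM^{2/3})$ for $M\le n^{3/35}$. A natural benchmark here is $\Ot(nM)$: a cutting plane method uses $\Ot(n)$ subgradients, and the binary search of \cite{CLSW17} can be adapted to read each one with $\Ot(M)$ calls. \cref{thm:integer} saves a power of $M$ over this benchmark when $M\le n^{c}$ for any constant $c<1/11$.

The statement one would most like is that $\Ot(n)$ calls suffice for every bounded submodular function, with only a polylogarithmic dependence on $1/\eps$. We do not prove this. Our dependence on $1/\eps$ is still polynomial, and \cref{thm:main} gives no improvement for real-valued functions of chain rank close to $n$.

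\subsection{Previous Work}

Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS81} first solved SFM in polynomial time. Lee, Sidford, and Wong \cite{LSW15} gave a weakly polynomial algorithm making $O(n^2\log nM)$ calls. Jiang \cite{Jia22} showed that $O(n^2\log n)$ calls suffice for any range, and Ene and Nguyen \cite{EN26} recently attained this bound in strongly polynomial time. The nearly linear regime was opened by Chakrabarty, Lee, Sidford, and Wong \cite{CLSW17}, who obtained $\Ot(nM^3)$ and $\Ot(n^{5/3}/\eps^2)$ calls. The latter bound was improved by Hamoudi et al.\ \cite{HRRS19} and by \cite{ALS20}. See \cref{tab:results}.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|}
\hline
Regime & Previous Bound & Our Result\\
\hline\hline
Strongly polynomial & \multicolumn{2}{c|}{$O(n^2\log n)$ \cite{Jia22,EN26}}\\
\hline
$\eps$-Approximate, general & \multicolumn{2}{c|}{$\Ot(n/\eps^2)$ \cite{ALS20}}\\
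\hline
$\eps$-Approximate, chain rank $r$ & $\Ot(n/\eps^2)$ \cite{ALS20} & $\Ot(n/\eps^{2/3}+\sqrt{nr}/\eps^6)$\\
\hline
Pseudopolynomial & $\Ot(nM^2)$ \cite{ALS20} & $\Ot(nM^{2/3}+\sqrt n\,M^{13/2})$\\
\hline
\end{tabular}
\caption{\label{tab:results} Oracle calls for SFM on $n$ elements, compared with published bounds.}
\end{table}

We use several ideas from other settings. Doing the expensive work on a random sample of the input goes back to Clarkson \cite{Cla95}, and we adapt the sampling lemma of Karger, Klein, and Tarjan \cite{KKT95}. For matroid intersection, sampling gives bounds of a similar shape to ours \cite{Qua24,BT24}. Chakrabarty, Graur, Jiang, and Sidford \cite{CGJS23} observed that a minimizer of a bounded integer-valued function is determined by the marginal values at a set of $O(M)$ elements. The cores in \cref{sec:cores} are sets of this kind. We also use randomized smoothing \cite{DBW12}, the halving algorithm \cite{Lit88}, and sample compression \cite{LW86}.

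The exponent $2/3$ also appears in acceleration with a ball oracle \cite{BJL19,CJJ20}, and through it in the $\Ot(n^{1/3}/\eps^{2/3})$-round parallel algorithm of \cite{CGJS23}, which makes $\Ot(n^2/\eps^2)$ calls. Our \cref{lem:pieces} is a relative of those bounds, with a direct proof.

\subsection{Organization}

\cref{sec:overview} sketches the approach and \cref{sec:prelim} collects preliminaries. In \cref{sec:path} we define a descent path for a random sample of the elements and show that it is nearly straight. In \cref{sec:place} we show how to position all other elements along this path cheaply. In \cref{sec:algo} we give the full algorithm and prove \cref{thm:main,thm:integer}. Two subroutines are analyzed in \cref{sec:proofs}.

\subsection{Overview}
\label{sec:overview}

As in \cite{CLSW17,ALS20} we minimize the Lov\'asz extension, and we think of a point $y\in\R^V$ as giving each element a position on a line. Earlier algorithms find the position of every element by stochastic subgradient descent. We do this only for a small random set of elements, which we call \emph{guards}, and for a few exceptions.

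We shift each guard up or down by a constant at random. A subgradient has at most $r$ nonzero entries, and the shifts let the guards absorb them. More precisely, almost every other element has a \emph{safe} position. There its subgradient entry vanishes, wherever the other non-guards are, and it keeps vanishing when the guards move by up to one unit. With the non-guards at safe positions, we can optimize over one unit step of the guards to high accuracy, at a cost that does not involve the safely placed elements.

The shifts change the objective by $O(1)$, so we must stretch the positions over a range of length $T=\Theta(1/\eps)$. This takes $T$ unit steps, and recomputing all safe positions after every step would cost $\Ot(nT)$ calls. We instead predict them. By adding a small quadratic penalty on the steps, we ensure that the trajectory of an average guard stays close to a piecewise linear function with $O(T^{2/3})$ pieces. The guards are a random sample, so an average non-guard has a safe trajectory with equally few pieces. We learn these trajectories online with the halving algorithm and locate wrong predictions by group testing. An element then costs $\Ot(1)$ calls per piece, rather than per step.

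\section{Preliminaries}
\label{sec:prelim}

\paragraph{Miscellaneous notation.} We let $V=[n]=\{1,\dots,n\}$ and identify subsets of $V$ with vectors in $\{0,1\}^n$. For $y\in\R^V$ and $S\subseteq V$, $y_S$ is the restriction of $y$ to $S$. For a permutation $P$ of $V$, $P[k]$ is the set of its first $k$ elements. We call $P$ \emph{consistent} with $y$ if it lists the elements in nonincreasing order of $y$. For integers $a<b$ we write $(a,b]=\{a+1,\dots,b\}$.

\paragraph{Submodular functions.} Replacing $f$ by $(f-f(\emptyset))/2$ and $\eps$ by $\eps/2$, we assume that $f(\emptyset)=0$. Let $f^*$ be the minimum value of $f$ and let $x^*\in\{0,1\}^n$ be a minimizer. We write $f(j\mid A)=f(A\cup\{j\})-f(A)$. The function $\fc(B)=f(V\setminus B)-f(V)$ is also submodular and has the same chain rank as $f$.

For a permutation $P$, define $g^P\in\R^V$ by $g^P_{P_k}=f(P[k])-f(P[k-1])$. Chain rank at most $r$ means that every $g^P$ has at most $r$ nonzero entries. The following test shows that an entry vanishes.

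\begin{lemma}
\label{lem:zero}
Suppose that in $P$ all elements of $A$ precede $j$ and all elements of $B$ follow $j$. If $f(j\mid A)\le0$ and $\fc(j\mid B)\le0$, then $g^P_j=0$.
\end{lemma}
\begin{proof}
The set of predecessors of $j$ lies between $A$ and $V\setminus(B\cup\{j\})$. By submodularity, $f(j\mid A)\ge g^P_j\ge f(j\mid V\setminus(B\cup\{j\}))=-\fc(j\mid B)$.
\end{proof}

\paragraph{Lov\'asz extension.} We define $\hf(y)=\max_P\langle g^P,y\rangle$ for all $y\in\R^V$. It is convex, positively homogeneous, and subadditive. We use these standard facts.

\begin{theorem}[\cite{Lov83,Fuj05,JB11}]
\label{thm:lovasz}
If $P$ is consistent with $y$, then $\hf(y)=\langle g^P,y\rangle$ and $g^P$ is a subgradient of $\hf$ at $y$. The function $\hf$ agrees with $f$ on $\{0,1\}^n$. Given $x\in[0,1]^n$, a set $S$ with $f(S)\le\hf(x)$ can be found with $O(n)$ calls; in particular $\hf(x)\ge f^*$. Finally, if $|f|\le M$ then $\|g^P\|_1\le3M$ for every $P$.
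\end{theorem}

\paragraph{Subgradient descent.} We need a high probability guarantee for projected stochastic subgradient descent.

\begin{theorem}[\cite{NJLS09}]
\label{thm:sgd}
Let $H$ be convex on a compact convex set of Euclidean diameter $R$, and suppose we can draw unbiased stochastic subgradients of $H$ of Euclidean norm at most $B$. Then with $O(1+(RB\log(2/\eta)/\delta)^2)$ draws we can find a point whose value is within $\delta$ of the minimum with probability at least $1-\eta$.
\end{theorem}

\paragraph{Two subroutines.} The first subroutine estimates the subgradient of an arbitrary permutation. Like the estimators of \cite{CLSW17,ALS20} it uses binary search on terms of one sign, but it does not need the permutation to be close to an earlier one. The second finds all elements with a positive marginal value. Both are proved in \cref{sec:proofs}.

\begin{lemma}
\label{lem:sample}
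After $O(n)$ calls of preprocessing, $\Sample(P)$ takes any permutation $P$ and uses $O(\log^2n)$ calls to return a random vector $\bz$ with $\E[\bz]=g^P$ and $\|\bz\|_2=O(\log n)$ always.
\end{lemma}

\begin{lemma}
\label{lem:find}
Let $h\in\{f,\fc\}$, let $A,Q\subseteq V$ be disjoint, and let $N=\{j\in Q:h(j\mid A)>0\}$. Then $\Find(h,A,Q)$ returns $N$ w.h.p.\ using $O((r+|N|)\log n)$ calls.
\end{lemma}

\section{A Nearly Straight Descent Path}
\label{sec:path}

Let $T$ be the smallest power of two with $T\ge17/\eps$. If $rT^2\ge n$, then $n/\eps^2=O(\sqrt{nr}/\eps^3)$ and \cref{thm:main} follows from \cite{ALS20}. So we assume that $rT^2<n$, and we set
\[ q=T\sqrt{r/n},\qquad \delta=T^{-2}. \]
The set $\Gamma$ of \emph{guards} contains each element of $V$ independently with probability $q$. Since $qn\ge\sqrt n$, we have $1\le|\Gamma|\le2qn$ w.h.p. Let $\kappa=1/(T|\Gamma|)$.

\subsection{The reduced function}

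Let $\xi\in\R^V$ be zero outside $\Gamma$, with independent uniform entries $\xi_e\in\{-5,5\}$ for $e\in\Gamma$. For real $t\ge0$ and $u\in[0,t]^\Gamma$, define
\[ F(y)=\E_\xi\big[\hf(y+\xi)\big],\qquad \Psi_t(u)=\min\{F(y): y\in[0,t]^V,\ y_\Gamma=u\}. \]
The function $\Psi_t(u)$ is jointly convex in $(t,u)$, because it is a partial minimum of a convex function over a convex set. Moreover,
\begin{equation}
\label{eq:psi}
\Psi_0(0)\le15,\qquad \Psi_t(u)\ge tf^*,\qquad \Psi_{t+1}(u+x^*_\Gamma)\le\Psi_t(u)+f^*.
\end{equation}
The first inequality follows from $\|g^P\|_1\le3$. The second follows from $F\ge\hf$ (Jensen's inequality) and homogeneity. The third follows from subadditivity of $\hf$.

The guards start at $u_0=0$ and move by $u_t=u_{t-1}+v_t$ for $t\in[T]$, where $v_t\in[0,1]^\Gamma$. We would like $v_t$ to minimize
\[ G_t(v)=\Psi_t(u_{t-1}+v)-\Psi_{t-1}(u_{t-1})+\frac\kappa2\|v\|_2^2. \]
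Let $\mu_t$ be the minimum of $G_t$ over $[0,1]^\Gamma$. Taking $v=x^*_\Gamma$ shows that
\begin{equation}
\label{eq:mu}
\mu_t\le f^*+\frac1{2T}.
\end{equation}

\begin{definition}[Accurate step]
Step $t$ is \emph{accurate} if it produces $y^t\in[0,t]^V$ with $y^t_\Gamma=u_t$ and
\[ F(y^t)-\Psi_{t-1}(u_{t-1})+\frac\kappa2\|v_t\|_2^2\le\mu_t+\delta. \]
\end{definition}

Since $\Psi_t(u_t)\le F(y^t)$, an accurate step has $G_t(v_t)\le\mu_t+\delta$.

\begin{lemma}
\label{lem:value}
If all steps are accurate, then $\hf(y^T/T)\le f^*+\eps$.
\end{lemma}
\begin{proof}
Add the bounds $G_t(v_t)\le\mu_t+\delta$ for $t<T$ to the accuracy condition for step $T$. By \eqref{eq:psi} and \eqref{eq:mu} we get $\hf(y^T)\le F(y^T)\le15+T(f^*+\frac1{2T}+\delta)\le Tf^*+17$.
\end{proof}

\subsection{Approximating the path by lines}

For integers $|\alpha|\le T^2$ and $0\le\beta\le T$, the \emph{line} $\lambda_{\alpha,\beta}$ maps $t\in[T]$ to the element of $\{0,\dots,t\}$ nearest to $(\alpha+\beta t)/T$, with ties broken downward. Let $\cL$ be the set of these $O(T^3)$ lines.

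\begin{lemma}
\label{lem:pieces}
Suppose all steps are accurate. For each guard $e$ we can partition $[T]$ into $k_e$ intervals, on each of which some $\lambda\in\cL$ satisfies $|\lambda(t)-u_{t-1}(e)|\le3$, in such a way that $\sum_{e\in\Gamma}k_e=O(|\Gamma|T^{2/3})$.
\end{lemma}
\begin{proof}
Consider an interval $I=(a,b]$ of length $\ell$, and let $\bar v_I$ be the average of $v_t$ over $I$. Joint convexity gives
\[ \Psi_b(u_b)-\Psi_a(u_a)\ge\ell\,\big(\Psi_{a+1}(u_a+\bar v_I)-\Psi_a(u_a)\big). \]
Also $\sum_{t\in I}\|v_t\|_2^2=\ell\|\bar v_I\|_2^2+\sum_{t\in I}\|v_t-\bar v_I\|_2^2$. Combining these,
\begin{equation}
\label{eq:key}
\sum_{t\in I}(\mu_t+\delta)\ge\sum_{t\in I}G_t(v_t)\ge\ell\mu_{a+1}+\frac\kappa2\sum_{t\in I}\|v_t-\bar v_I\|_2^2.
\end{equation}
The case $\ell=2$ shows that $\nu_t=\mu_t+2\delta t$ is nondecreasing. By \eqref{eq:mu}, $\nu_t\le f^*+3/T$. By \eqref{eq:psi},
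\[ t(\nu_t+\delta)\ge\sum_{t'\le t}G_{t'}(v_{t'})\ge tf^*-15. \]
Hence $\nu_{2\tau}-\nu_{\tau+1}\le19/\tau$ for every $1\le\tau\le T/2$.

Define the deviation of a guard $e$ on $I$ by
\[ \dev_e(I)=\max_{a\le t\le b}\big|u_t(e)-u_a(e)-(t-a)\bar v_I(e)\big|. \]
By Cauchy--Schwarz and \eqref{eq:key},
\[ \sum_{e\in\Gamma}\dev_e(I)^2\le\ell\sum_{t\in I}\|v_t-\bar v_I\|_2^2\le\frac{2\ell^2}{\kappa}(\nu_b-\nu_{a+1}+\delta). \]
Now let $\ell\le\tau\le T/2$ be powers of two, and sum over the dyadic intervals $I\subseteq(\tau,2\tau]$ of length $\ell$. The increments of $\nu$ add up to at most $19/\tau$, and the terms $\delta$ add up to at most $1/\tau$. Thus
\begin{equation}
\label{eq:dev}
\sum_I\sum_{e\in\Gamma}\dev_e(I)^2\le\frac{40\,\ell^2T|\Gamma|}{\tau}.
\end{equation}

Suppose $\tau\ge\sqrt T$, and let $\ell_0$ be the largest power of two that is at most $(\tau^2/T)^{1/3}$. For each guard $e$, cut $(\tau,2\tau]$ into dyadic intervals of length $\ell_0$. Then repeatedly halve any interval with $\dev_e(I)>1$. This process stops, as intervals of length one have deviation zero. By \eqref{eq:dev} the total number of intervals, over all guards, is at most
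\[ |\Gamma|\,\frac{\tau}{\ell_0}+\sum_{\ell\le\ell_0}\frac{40\,\ell^2T|\Gamma|}{\tau}=O\big(|\Gamma|(\tau T)^{1/3}\big), \]
where $\ell$ ranges over powers of two. Summing over $\tau$ gives $O(|\Gamma|T^{2/3})$. We cover the $O(\sqrt T)$ remaining initial steps by intervals of length one.

On each resulting interval, $u_{t-1}(e)$ is within $1$ of $x_0+\bar v_I(e)\,t$ for some $x_0\in[-T,T]$. Rounding $x_0$ and $\bar v_I(e)$ to the nearest multiples of $1/T$ adds an error of at most $1$. Passing to the nearest element of $\{0,\dots,t\}$ adds at most $1/2$, because $u_{t-1}(e)\in[0,t]$.
\end{proof}

\section{Placing the Remaining Elements}
\label{sec:place}

To take an accurate step we must evaluate $\Psi_t$, which involves a minimization over all the non-guards. In this section we carry out almost all of that minimization by prediction.

\subsection{Safe positions}

Let $m=\lceil c\log n\rceil$ for a large constant $c$. At the start of step $t$ we draw fresh independent \emph{test samples} $\Gamma_1,\dots,\Gamma_m$. Each contains every guard independently with probability $1/(2m)$. For $p\in\{0,\dots,t\}$ let
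\[ A_i(p)=\{e\in\Gamma_i:u_{t-1}(e)\ge p-3\},\qquad B_i(p)=\{e\in\Gamma_i:u_{t-1}(e)\le p+3\}. \]

\begin{definition}[Safe position]
A position $p\in\{0,\dots,t\}$ is \emph{safe} for $j\notin\Gamma$ at step $t$ if $f(j\mid A_i(p))\le0$ and $\fc(j\mid B_i(p))\le0$ for all $i\in[m]$. The set of safe positions is denoted $I_{j,t}$.
\end{definition}

As $p$ grows, $A_i(p)$ shrinks and $B_i(p)$ grows. By submodularity each condition is monotone in $p$. So $I_{j,t}$ is a possibly empty interval, and binary search computes it with $\Ot(1)$ calls. The next lemma says that safe positions are essentially optimal.

\begin{lemma}
\label{lem:safe}
W.h.p.\ the following holds at every step $t$. Let $y\in[0,t]^V$ satisfy $y_\Gamma-u_{t-1}\in[0,1]^\Gamma$. Let $y'$ be obtained from $y$ by moving any set of non-guards to safe positions. Then $F(y')\le F(y)+\delta/2$.
\end{lemma}
\begin{proof}
Condition on everything before step $t$. Call a pair $(j,p)$ \emph{weak} if one of the two inequalities $f(j\mid A_1(p))\le0$ and $\fc(j\mid B_1(p))\le0$ fails with probability more than $1/2$ over the choice of $\Gamma_1$. If $(j,p)$ is weak, then $p$ is safe for $j$ with probability at most $2^{-m}$. By a union bound, w.h.p.\ no safe pair is weak at any step.

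Suppose $j$ is moved to a safe position $p$, and let
\[ A=\{e\in\Gamma:\xi_e=5,\ u_{t-1}(e)\ge p-3\},\qquad B=\{e\in\Gamma:\xi_e=-5,\ u_{t-1}(e)\le p+3\}. \]
The set $\{e:\xi_e=5\}$ contains each guard independently with probability $1/2$. It can therefore be coupled to contain the union of $m$ new independent test samples. Since $(j,p)$ is not weak, submodularity gives $f(j\mid A)\le0$ except with probability $2^{-m}$. In the same way $\fc(j\mid B)\le0$ except with probability $2^{-m}$.

In the vector $y'+\xi$, the elements of $A$ are at positions at least $p+2$ and those of $B$ are at positions at most $p-1$. Let $P$ be consistent with $y'+\xi$. By \cref{lem:zero}, $g^P$ vanishes on all moved elements except with probability $2n2^{-m}$. We always have
\[ \hf(y'+\xi)-\hf(y+\xi)\le\langle g^P,y'-y\rangle\le3T, \]
and the middle term is zero when $g^P$ vanishes on the moved elements. So $F(y')-F(y)\le6nT2^{-m}\le\delta/2$.
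\end{proof}

\subsection{Predicting safe positions}

Each non-guard $j$ keeps a nonempty set $\cL_j$ of candidate lines, initially $\cL$. \cref{alg:place} predicts the position of $j$ from these lines and corrects the prediction if it is unsafe.

\begin{algorithm}[h]
\caption{$\Place(t)$. Returns the set $C_t$ of non-guards with no safe position, and a safe position $p_j$ for every other non-guard $j$.}
\label{alg:place}
\begin{algorithmic}[1]
\State Draw the test samples $\Gamma_1,\dots,\Gamma_m$ and set $C_t\gets\emptyset$.
\State For each $j\notin\Gamma$, let $p_j$ be a median of the values $\lambda(t)$ for $\lambda\in\cL_j$.
\State For each $p\in\{0,\dots,t\}$, let $Q_p\gets\{j\notin\Gamma:p_j=p\}$.
\State $N\gets\bigcup_{i,p}\big(\Find(f,A_i(p),Q_p)\cup\Find(\fc,B_i(p),Q_p)\big)$. \Comment{The unsafe predictions} \label{line:find}
\For{$j\in N$}
\State Compute $I_{j,t}$ and delete from $\cL_j$ every line with $\lambda(t)\notin I_{j,t}$. \label{line:delete}
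\State If $\cL_j=\emptyset$, \emph{reset} $\cL_j\gets\cL$.
\State If $I_{j,t}=\emptyset$, add $j$ to $C_t$. Otherwise let $p_j$ be any element of $I_{j,t}$.
\EndFor
\State \Return $C_t$ and the positions $p_j$.
\end{algorithmic}
\end{algorithm}

Given sets $J_1,\dots,J_T$ of positions, define their \emph{complexity} as follows. It is the least number of blocks in a partition of $[T]$ into intervals such that each block either is a single step or admits a line with $\lambda(t)\in J_t$ throughout the block. The complexity is at most $T$, and enlarging the sets does not increase it. Let $c_j$ be the complexity of $I_{j,1},\dots,I_{j,T}$.

\begin{lemma}
\label{lem:mistakes}
W.h.p.\ all $T$ executions of $\Place$ are correct, and together they use $\Ot(rT^2+\sum_{j\notin\Gamma}c_j)$ calls.
\end{lemma}
\begin{proof}
W.h.p.\ every execution of $\Find$ succeeds, and then $N$ is exactly the set of elements whose prediction is unsafe. This gives correctness. Say that $j$ makes a \emph{mistake} at a step if $j\in N$. By \cref{lem:find}, line \ref{line:find} costs $\Ot(rT+|N|)$ calls per step, and the loop costs $\Ot(1)$ calls per mistake. It remains to count mistakes.

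At a mistake the median lies outside the interval $I_{j,t}$, so line \ref{line:delete} deletes at least half of $\cL_j$. Thus $j$ makes $O(\log T)$ mistakes between resets. Consider the steps from just after one reset of $\cL_j$ (or from the start) up to and including the next reset. No line is safe at all of these steps. So they cannot lie inside one block of an optimal partition, unless that block is a single step. In either case they include the last step of some block. Hence $\cL_j$ is reset at most $c_j$ times, and $j$ makes $O(c_j\log T)$ mistakes.
\end{proof}

\subsection{From the guards to all elements}
\label{sec:cores}

We now show that the non-guards behave like the guards. The path depends on $\Gamma$, so we cannot apply a concentration bound to it directly. We instead compress the test samples into short records and take a union bound over all possible records. The records are used only in the analysis.

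\begin{lemma}
\label{lem:transfer}
W.h.p.\ $|C_t|=\Ot(r/q)$ for all $t$, and, provided all steps are accurate,
\[ \sum_{j\notin\Gamma}c_j=\Ot\big(nT^{2/3}+rT^2/q\big). \]
\end{lemma}
\begin{proof}
\emph{Cores.} Fix a step $t$ and a test sample $\Gamma_i$, and write $u=u_{t-1}$. Scan all the guards in nonincreasing order of $u$, maintaining a set $U_i$ that starts empty. Call the current guard $e$ \emph{exceptional} if $f(e\mid U_i)>0$. If $e$ is exceptional and belongs to $\Gamma_i$, add it to $U_i$. Define $L_i$ in the same way, scanning in nondecreasing order of $u$ and using $\fc$. We call the final sets $U_i$ and $L_i$ \emph{cores}.

The elements of a core have nonzero marginal values along a chain, so a core has at most $r$ elements. Each exceptional guard joins the core with probability $1/(2m)$, independently of the scan so far. By a Chernoff bound, w.h.p.\ every scan has $O(m(r+\log n))$ exceptional guards. So at each step only $\Ot(r)$ guards are exceptional in any of the $2m$ scans.

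\emph{Records.} The \emph{record} of step $t$ consists of $t$, the elements $e$ of each $U_i$ with the numbers $\lfloor u(e)\rfloor$, and the elements $e$ of each $L_i$ with the numbers $\lceil u(e)\rceil$. There are at most $T(n(T+1)+1)^{2mr}=\exp(\Ot(r))$ possible records. For each integer $p$, the record determines the sets
\[ U_i(p)=\{e\in U_i:u(e)\ge p-3\},\qquad L_i(p)=\{e\in L_i:u(e)\le p+3\}. \]
For every $j\in V$, whether or not it is a guard, let $J_{j,t}$ be the set of $p\in\{0,\dots,t\}$ such that $f(j\mid U_i(p))\le0$ and $\fc(j\mid L_i(p))\le0$ for all $i$. This set depends only on $f$, $j$, and the record. It has two properties.
\begin{itemize}
\item If $j\notin\Gamma$, then $J_{j,t}\subseteq I_{j,t}$. This holds because $U_i(p)\subseteq A_i(p)$ and $L_i(p)\subseteq B_i(p)$.
\item If $e$ is a guard that is not exceptional at step $t$, then $J_{e,t}$ contains every $p\in\{0,\dots,t\}$ with $|p-u(e)|\le3$. Indeed, $e$ belongs to no core, and $U_i(p)$ contains the elements that were in $U_i$ when $e$ was scanned. So $f(e\mid U_i(p))\le0$ by submodularity. The argument for $L_i(p)$ is the same.
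\end{itemize}

\emph{Union bound.} For a fixed function $\varphi:V\to[0,K]$, the Chernoff bound gives
\[ \Pr\Big[\sum_{e\in\Gamma}\varphi(e)\le\frac q2\sum_{j\in V}\varphi(j)\Big]\le\exp\Big(-\frac{q}{8K}\sum_{j\in V}\varphi(j)\Big). \]
So if $\mathcal F$ is a family of such functions that does not depend on $\Gamma$, then w.h.p.\ every $\varphi\in\mathcal F$ satisfies
\begin{equation}
\label{eq:uniform}
\sum_{j\in V}\varphi(j)\le\frac2q\sum_{e\in\Gamma}\varphi(e)+O\Big(\frac Kq\log(n|\mathcal F|)\Big).
\end{equation}

First let $\varphi(j)$ be the indicator that $J_{j,t}=\emptyset$, with $\mathcal F$ indexed by all possible records. Here $K=1$ and $\log|\mathcal F|=\Ot(r)$. By the second property, only exceptional guards have $\varphi(e)=1$. By the first property, every element of $C_t$ has $\varphi(j)=1$. Thus \eqref{eq:uniform} gives $|C_t|=\Ot(r/q)$.

Next let $\varphi(j)$ be the complexity of $J_{j,1},\dots,J_{j,T}$, with $\mathcal F$ indexed by all possible sequences of $T$ records. Here $K=T$ and $\log|\mathcal F|=\Ot(rT)$. For a guard $e$, take the partition from \cref{lem:pieces} and make each step at which $e$ is exceptional into its own block. By the second property, $\varphi(e)$ is at most $k_e$ plus twice the number of such steps. Therefore
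\[ \sum_{e\in\Gamma}\varphi(e)=O(|\Gamma|T^{2/3})+\Ot(rT). \]
By the first property, $c_j\le\varphi(j)$ for $j\notin\Gamma$. The claimed bound follows from \eqref{eq:uniform} and $|\Gamma|\le2qn$.
\end{proof}

\section{The Minimization Algorithm}
\label{sec:algo}

We can now state the full algorithm.

\begin{algorithm}[h]
\caption{$\SFM(f,r,\eps)$. Takes a submodular function $f:\{0,1\}^n\to[-1,1]$ of chain rank at most $r$ and w.h.p.\ returns a set $S$ with $f(S)\le f^*+\eps$.}
\label{alg:sfm}
\begin{algorithmic}[1]
\State Choose $T$, $q$, $\delta$, $\Gamma$, and $\kappa$ as in \cref{sec:path}, and do the preprocessing of \cref{lem:sample}. \label{line:init1}
\State $u_0\gets0$, and $\cL_j\gets\cL$ for all $j\notin\Gamma$. \label{line:init2}
\For{$t=1$ to $T$}
\State $(C_t,p)\gets\Place(t)$. \label{line:place}
\State $\mathcal K_t\gets\{y\in[0,t]^V: y_\Gamma-u_{t-1}\in[0,1]^\Gamma,\ y_j=p_j\text{ for all }j\notin\Gamma\cup C_t\}$. \label{line:box}
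\State Find $y^t\in\mathcal K_t$ minimizing $H_t(y)=F(y)+\frac\kappa2\|y_\Gamma-u_{t-1}\|_2^2$ to within $\delta/2$. \label{line:sgd}
\State $u_t\gets y^t_\Gamma$.
\EndFor
\State \Return a set $S$ with $f(S)\le\hf(y^T/T)$. \label{line:round}
\end{algorithmic}
\end{algorithm}

\paragraph{Description of \cref{alg:sfm}.} Lines \ref{line:init1} and \ref{line:init2} choose the guards and initialize the candidate lines. Line \ref{line:place} puts the non-guards outside $C_t$ at safe positions. Line \ref{line:box} fixes those coordinates, so that only the guards and the elements of $C_t$ remain free. Line \ref{line:sgd} optimizes the free coordinates using \cref{thm:sgd}. To get a stochastic subgradient at $y$, it draws a fresh $\xi$, runs $\Sample$ on a permutation consistent with $y+\xi$, and adds the gradient of the quadratic term. Line \ref{line:round} rounds the final point using \cref{thm:lovasz}.

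\paragraph{Analysis of \cref{alg:sfm}.} We combine the lemmas above.

\begin{proof}[Proof of \cref{thm:main}]
Since $T<\sqrt n$, we may assume that all of the polynomially many high probability events above hold, and that every execution of line \ref{line:sgd} succeeds.

We first check that each step is accurate. Consider all $y\in[0,t]^V$ with $y_\Gamma-u_{t-1}\in[0,1]^\Gamma$. By definition, the minimum of $H_t$ over these points is $\mu_t+\Psi_{t-1}(u_{t-1})$. By \cref{lem:safe}, the minimum over $\mathcal K_t$ is larger by at most $\delta/2$. Line \ref{line:sgd} loses another $\delta/2$, so step $t$ is accurate. \cref{lem:value} then gives $f(S)\le f^*+\eps$.

We now count oracle calls. Preprocessing and rounding use $O(n)$ calls. By \cref{lem:mistakes,lem:transfer}, the executions of $\Place$ use $\Ot(nT^{2/3}+rT^2/q)$ calls in total. The squared diameter of $\mathcal K_t$ is at most $|\Gamma|+|C_t|T^2=\Ot(qn+rT^2/q)$. By \cref{lem:sample}, each stochastic subgradient has norm $O(\log n)$ and costs $O(\log^2n)$ calls. By \cref{thm:sgd} and $\delta=T^{-2}$, line \ref{line:sgd} therefore uses $\Ot(T^4(qn+rT^2/q))$ calls per step. With $q=T\sqrt{r/n}$, the total is
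\[ \Ot\big(nT^{2/3}+T^5qn+T^7r/q\big)=\Ot\big(nT^{2/3}+T^6\sqrt{nr}\big). \]
Since $T=O(1/\eps)$, this is the claimed bound.
\end{proof}

\begin{proof}[Proof of \cref{thm:integer}]
The function $f-f(\emptyset)$ has range $[-2M,2M]$. By \cref{thm:lovasz} its vectors $g^P$ have $\ell_1$ norm at most $6M$. They have integer entries, so the chain rank of $f$ is at most $6M$. Apply \cref{thm:main} to $f/M$ with $r=6M$ and $\eps=1/(2M)$. The returned set is within $1/2$ of the minimum of $f$, and so it is a minimizer.
\end{proof}

\appendix

\section{Additional Proofs}
\label{sec:proofs}

\begin{proof}[Proof of \cref{lem:sample}]
The preprocessing computes $g^{P^0}$ for the identity permutation $P^0$. A \emph{split} moves some set $S$ to the front of a permutation, keeping the relative order inside $S$ and inside $V\setminus S$. Radix sort turns $P^0$ into $P$ with $\lceil\log_2n\rceil$ splits. We return $g^{P^0}$ plus an unbiased estimate of the change caused by each split. It suffices to give each estimate norm $O(1)$ using $O(\log n)$ calls.

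Suppose the split by $S$ turns $Q$ into $Q'$. Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be the elements of $S$ and of $V\setminus S$, in the order of $Q$. Let $\phi(i,j)=f(\{a_1,\dots,a_i,b_1,\dots,b_j\})$, and define
\[ w_{ij}=\phi(i,j-1)+\phi(i-1,j)-\phi(i-1,j-1)-\phi(i,j). \]
By submodularity $w_{ij}\ge0$. Telescoping the marginal values of each $a_i$ and each $b_j$ gives
\[ g^{Q'}-g^Q=\sum_{i,j\,:\,b_j\text{ precedes }a_i\text{ in }Q}w_{ij}\,(\mathbf 1_{a_i}-\mathbf 1_{b_j}), \]
where $\mathbf 1_a$ is the standard basis vector of $a$.

The sum of $w_{ij}$ over any rectangle of indices telescopes to four values of $f$. In particular the sum over all pairs is $w=f(S)+f(V\setminus S)-f(V)\le3$. If $w=0$, our estimate is zero. Otherwise we draw $(i,j)$ with probability $w_{ij}/w$, by binary search first on $i$ and then on $j$. This takes $O(\log n)$ calls. The estimate is $w(\mathbf 1_{a_i}-\mathbf 1_{b_j})$ if $b_j$ precedes $a_i$ in $Q$, and zero otherwise.
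\end{proof}

\begin{proof}[Proof of \cref{lem:find}]
We run $O(r\log n)$ rounds. In each round, form $Q'$ by keeping each element of $Q$ not yet reported independently with probability $\theta=1/(4r)$. Then repeat the following while $h(A\cup Q')>h(A)$. List $Q'$ after $A$ in any order. The marginal values of its elements have a positive sum, so binary search finds one with a positive marginal value in $O(\log n)$ calls. By submodularity this element is in $N$. Report it and delete it from $Q'$. The total number of calls is $O((r+|N|)\log n)$.

It remains to show that each round reports a given unreported $j\in N$ with probability at least $3\theta/4$. Generate $Q'$ by giving the unreported elements independent uniform labels in $[0,1]$ and keeping those with label at most $\theta$. List the unreported elements other than $j$ after $A\cup\{j\}$, in increasing order of label. Let $\psi_i(x)$ be the probability that $i$ has a negative marginal value in this list, given that its label is $x$. By submodularity $\psi_i$ is nondecreasing. By the bound on the chain rank, $\sum_i\int_0^1\psi_i\le r$. So the expected number of elements of $Q'\setminus\{j\}$ with a negative marginal value is
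\[ \sum_i\int_0^\theta\psi_i\le\theta r=\frac14. \]

Thus with probability at least $3\theta/4$, we have $j\in Q'$ and no element of $Q'\setminus\{j\}$ has a negative marginal value. Deleting elements only increases the marginal values of the others. Hence every $Q''\subseteq Q'$ containing $j$ satisfies
\[ h(A\cup Q'')\ge h(A\cup\{j\})>h(A), \]
and the round cannot end before $j$ is reported.
\end{proof}

\end{document}
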